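\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{warning}[theorem]{Warning}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[subsection]

\newcommand{\df}[1]{\textbf{\textit{#1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\sph}{\mathrm{S}^2}
\newcommand{\D}{\mathbf{D}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\TP}{TP}
\DeclareMathOperator{\UP}{UP}
\DeclareMathOperator{\blend}{blend}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\begin{center}
{\Large Topological Planes and Infinite Pseudoline Arrangements}
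\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which pseudoline arrangements, finite or infinite, extend to a topological projective plane. They are exactly those contained in an arrangement that is compact in Fr\'echet distance. In particular, every Fr\'echet continuous spread extends. The finite case was conjectured by Gr\"unbaum and proved by Goodman, Pollack, Wenger, and Zamfirescu. We also show that the topological planes extending a given finite arrangement form a contractible space. For the empty arrangement, this says that the space of all topological planes is contractible. Deformations to the classical plane were previously known for smooth planes.
\end{abstract}

Math Subject Classification (2020) \ \ 52C30 \ \ 51H10 \ \ 52C40

\section{Introduction}

If we keep the way that lines cross in the real projective plane but give up their straightness, what remains is a pseudoline arrangement: a set of non-contractible simple closed curves, any two of which meet exactly once. Finite arrangements are the topological form of rank 3 oriented matroids. At the other extreme, an arrangement may be so large that one of its curves passes through every pair of points. It is then a topological plane, also known as a flat or 2-dimensional compact projective plane. Such planes need not satisfy Desargues' theorem, and they have an extensive theory \cite{CPP,PS}.

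Levi showed that a finite arrangement can be enlarged to have a pseudoline through any two given points \cite{Levi}. Gr\"unbaum conjectured that it can be enlarged to a spread, which is a continuous one-parameter family of pseudolines, and even to a topological plane \cite{Gr}. Goodman, Pollack, Wenger, and Zamfirescu proved both conjectures \cite{GPWZ1,GPWZ2}. Their theorem leaves two basic questions, which to our knowledge have remained unanswered. Which arrangements extend when we drop finiteness? And can the different extensions of an arrangement be deformed into one another?

We answer the first question in Theorem~\ref{thm-extend}: an arrangement extends to a topological plane if and only if it is contained in an arrangement that is compact in Fr\'echet distance. Some condition is needed even for countably many smooth curves; see Warning~\ref{warn}. The construction in the finite case works with the polygonal faces of the arrangement, and so it does not apply to a spread, which has no faces at all. Repeated use of Levi's lemma does not suffice either, since limits of the added curves may overlap.

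We answer the second question, for finite arrangements, in Theorem~\ref{thm-contract}: the planes containing a given finite arrangement form a contractible space. The closest earlier results concern the empty arrangement and assume smoothness. Hsu showed that every smooth 2-dimensional projective plane can be deformed to the classical one \cite{Hsu}, following a theorem of McKay in dimension 4 \cite{McK}. Sabourau showed that the space of Zoll Finsler metrics on $\RP$ with geodesics of a fixed length deformation retracts to the round metric \cite{Sab}. Hsu and Sabourau both use curve shortening flow. That flow has been extended to curves of area zero \cite{Lau}, but a line of a topological plane may have positive area. For spaces of finite arrangements, as opposed to planes, the corresponding contractibility and homotopy equivalence theorems are due to Dobbins \cite{Dob1,Dob3}.

Both proofs rest on the following description of a plane. Make the lines through one point vertical, and bisect the strips between them repeatedly. In each strip, the height of a line in the middle is a function of its heights at the two sides. These functions can be chosen independently of one another to any finite depth, and the choices that respect a given arrangement form a convex set. Convexity gives the deformations. For the extension theorem, most of the work goes into adding a full pencil of pseudolines to a compact arrangement. We use one pencil to get the verticals, and countably many more to keep the bisection from degenerating in the limit.

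Several ingredients have appeared in other settings. Assembling a plane from pieces of other planes goes back to Moulton \cite{Mou} and was developed by Polster and Steinke \cite{PS0,PS}. Lines that bend where they cross given pseudolines are used in \cite{GPWZ2}. Building a homeomorphism canonically, one cell at a time, and then deforming it is a technique from \cite{Dob1}. Our use of a utility function to obtain a coordinate follows Minguzzi's construction of time functions on spacetimes \cite{Min}.

\section{Main definitions}

\subsection{Basic notation}

We give $\sph$ and $\RP$ their round metrics. The \df{Fr\'echet distance} between two Jordan curves, or two directed arcs, is the infimum over homeomorphisms from one to the other of the greatest distance that a point is moved. For arcs, the homeomorphisms must preserve direction. Fr\'echet convergence can be realized by uniformly convergent parameterizations, so it passes to lifts and to subarcs, where a subarc may shrink to a point. It is stronger than convergence in Hausdorff distance. Spaces of homeomorphisms have the sup metric.

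\subsection{Arrangements and topological planes}

A \df{pseudoline} is a non-contractible Jordan curve in $\RP$. It lifts to a Jordan curve in $\sph$ whose two sides are exchanged by the antipodal map.

\begin{observation}\label{obs-sides}
Suppose that pseudolines $\ell_k$ eventually lie in every neighborhood of a pseudoline $\ell$. Then $\ell_k\to\ell$ in Hausdorff distance, since a proper subarc of $\ell$ has a simply connected neighborhood. The sides of the lifts also converge. That is, each compact subset of a side of the lift of $\ell$ eventually lies on one side of the lift of $\ell_k$, and its antipodal copy lies on the other.
\end{observation}

An \df{arrangement} is a set of pseudolines, any two of which have exactly one common point. They cross at that point, since their intersection number is odd. An arrangement is \df{compact} when it is compact in Fr\'echet distance. A set of pseudolines is \df{compatible} with an arrangement when their union is an arrangement. An arrangement has a \df{full pencil} at a point $o$ when its members through $o$ cover $\RP$.

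A \df{spread} is an arrangement consisting of a pseudoline $\ell_0$ and one further pseudoline $\ell(p)$ through each $p\in\ell_0$, where $\ell(p)$ is continuous in Hausdorff distance.

A \df{topological plane} is an arrangement $P$ in which any two distinct points $p,q$ lie on a member $P(p,q)$, and this member depends continuously on $(p,q)$ in Hausdorff distance. Let $\TP$ be the set of topological planes, with the compact-open topology on the maps $(p,q)\mapsto P(p,q)$. This space is metrizable, and $P_k\to P$ means that $P_k(p_k,q_k)\to P(p,q)$ whenever $(p_k,q_k)\to(p,q)$ and $p\ne q$. Homeomorphisms of $\RP$ act continuously on $\TP$. The \df{extension space} of an arrangement $A$ is
\[ \TP(A)=\{P\in\TP : A\subseteq P\}. \]

\subsection{Upright arrangements and systems}

We use coordinates $(x,y)\mapsto[\cos x:\sin x:y]$ on the complement of $[0:0:1]$, so that $(x,y)$ and $(x+\pi,-y)$ are the same point. The straight lines through $[0:0:1]$ are the \df{verticals}. An arrangement is \df{upright} when it contains every vertical. Each of its other members is then the \df{graph} of a continuous function $f$ with $f(x+\pi)=-f(x)$, and we identify the member with $f$. Let $\UP\subset\TP$ be the space of upright planes.

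A real function $d$ on a subset of $\R$ is \df{simple} when $\sign d$ is monotone and $d$ has at most one zero. The difference of two distinct graphs of an arrangement is simple on every closed interval of length less than $\pi$.

A \df{system} on a set $X\subset\R$ is a set of functions $X\to\R$ such that
\begin{itemize}
\item the difference of any two distinct members is simple, and
\item some member takes any two prescribed values at any two distinct points of $X$.
\end{itemize}
That member is then unique. When $X$ is an interval we require the members to be continuous; these are the 2-parameter families of Tornheim \cite{Tor}. The graphs of an upright plane restrict to a system on each closed interval of length less than $\pi$.

A \df{rule} is a function $w:\R^2\to\R$ that is an increasing bijection in each variable separately. For $a<m<b$, systems on $\{a,m,b\}$ correspond to rules by $f(m)=w(f(a),f(b))$.

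\begin{observation}
Rules are continuous, since they are monotone and separately continuous, and they form a convex set. For a system on $[a,b]$, let $f_{u,v}$ be the member with end values $u,v$. Then $(u,v,x)\mapsto f_{u,v}(x)$ is continuous, by monotonicity and Dini's theorem.
\end{observation}

We topologize rules and systems by locally uniform convergence of these functions.

\section{Extension and deformation}

This section is devoted to the following two theorems.

\begin{theorem}\label{thm-contract}
For every finite arrangement $A$, the extension space $\TP(A)$ is contractible. In particular, the space $\TP$ of all topological planes is contractible.
\end{theorem}

\begin{theorem}\label{thm-extend}
An arrangement is contained in a topological plane if and only if it is contained in a compact arrangement.
\end{theorem}

\begin{corollary}\label{cor}
The topological planes are exactly the maximal compact arrangements. A spread is contained in a topological plane if and only if $\ell(p)$ is continuous in Fr\'echet distance.
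\end{corollary}

\begin{warning}\label{warn}
It is not enough for an arrangement to have compact closure. Let $b\ge0$ be a smooth $\pi$-periodic function that vanishes on an interval but not everywhere. The graphs $-\frac1k\cos x$ and $(b(x)+\frac1k)\cos x$ for $k=1,2,\dots$ form an arrangement. Its two limit curves are distinct and overlap, so it lies in no topological plane.
\end{warning}

\subsection{Tools}

We will use the following known results.

\begin{theorem}[Goodman, Pollack, Wenger, and Zamfirescu \cite{GPWZ2}]\label{thm-gpwz}
Every finite arrangement is contained in a topological plane.
\end{theorem}

\begin{theorem}[Whitney \cite{Whi}, Morse \cite{Mor}]\label{thm-param}
Each directed arc in a compact metric space can be given a \df{standard parameterization} by $[0,1]$, in such a way that Fr\'echet convergence of arcs implies uniform convergence of their parameterizations.
\end{theorem}

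\begin{theorem}[Levin \cite{Levin}]\label{thm-levin}
Let $\preceq$ be a reflexive and transitive relation on a locally compact separable metric space $X$ that is closed in $X\times X$. Then there is a continuous $t:X\to\R$ such that $p\preceq q$ implies $t(p)\le t(q)$, with equality only if $q\preceq p$.
\end{theorem}

\begin{theorem}[Rad\'o, see {\cite[Theorem 2.11]{Pom}} and \cite{Dob1}]\label{thm-rado}
Given a directed Jordan curve in $\sph$ and three points in order on it, consider the homeomorphism from the closed unit disk to the closed region on its left that is conformal inside and sends $1,i,-1$ to these points. It depends continuously on the points and on the curve in Fr\'echet distance.
\end{theorem}

\begin{theorem}[Dobbins \cite{Dob2}, see also Hamstrom \cite{Ham}]\label{thm-homeo}
The homeomorphism group of $\RP$ deformation retracts to $\mathrm{SO}_3$.
\end{theorem}

We begin by comparing the two kinds of convergence.

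\begin{lemma}\label{lem-frechet}
Let $z_1,\dots,z_m$, with $m\ge3$, cut a pseudoline $\ell$ into arcs of diameter less than $\eps$, and let $h_i$ be a pseudoline meeting $\ell$ only at $z_i$. Suppose that pseudolines $\ell_k\to\ell$ and $h_{i,k}\to h_i$ in Hausdorff distance, and that $\ell_k$ meets each $h_{i,k}$ once. Then the Fr\'echet distance from $\ell_k$ to $\ell$ is eventually less than $\eps$.
\end{lemma}

\begin{proof}
The points $\ell_k\cap h_{i,k}$ converge to $z_i$ and cut $\ell_k$ into $m$ arcs. A lift of such an arc lies weakly on one side of the lift of each $h_{i,k}$. By Observation~\ref{obs-sides}, a Hausdorff limit of such lifts is a subcontinuum of the lift of $\ell$ that crosses no lifted $h_i$. It contains lifts of two of the $z_i$, so it is an arc between consecutive ones. Hence, for large $k$, the arcs of $\ell_k$ are close to those of $\ell$ and have the same cyclic order. Any homeomorphism that matches them will do.
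\end{proof}

\begin{observation}\label{obs-compact}
If $P_k\to P$ in $\TP$, then $P_k(p_k,q_k)\to P(p,q)$ also in Fr\'echet distance. Indeed, take $h_{i,k}=P_k(r,z_i)$ for a point $r\notin P(p,q)$. Every pseudoline contains two points at distance $\pi/2$, and such pairs form a compact set. Hence every topological plane is a compact arrangement.
\end{observation}

\begin{lemma}\label{lem-coord}
If a compact arrangement has a full pencil at $o$ and a member $\ell_1$ that misses $o$, then some homeomorphism of $\RP$ sends $o$ to $[0:0:1]$ and makes the arrangement upright.
\end{lemma}

\begin{proof}
Cut $\RP$ along $\ell_1$ to get a closed disk. The pencil joins each boundary point to $o$ by an arc. By compactness and uniqueness, this arc depends continuously on the point. The standard parameterizations of these arcs give a continuous bijection from a round disk that sends radii to these arcs. Parameterize the boundary so that antipodal points are the ones identified in $\RP$.
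\end{proof}

We also need two facts from plane topology.

\begin{lemma}\label{lem-arc}\
\begin{enumerate}
\item Let $p,q$ be distinct boundary points of a closed disk $\Delta$, and let $t$ be continuous on $\Delta\setminus\{p,q\}$. If $t<s$ on one open boundary arc between $p$ and $q$, and $t>s$ on the other, then $\{t=s\}\cup\{p,q\}$ contains a continuum through $p$ and $q$.
\item If $K\subset\sph$ is a continuum through $p$ and $q$, and $U\supset K\setminus\{p,q\}$ is open, then some arc from $p$ to $q$ has its interior in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
If part 1 failed, the set would split into two disjoint compact sets, one containing $p$ and the other $q$. Neither separates the two boundary arcs in $\Delta$, so by Janiszewski's theorem their union does not. This contradicts the intermediate value theorem.

For part 2, cover $K\setminus\{p,q\}$ by closed round disks in $U\setminus\{p,q\}$ that meet $K$, are locally finite away from $p,q$, and have diameters tending to $0$. Together with $p,q$ they form a continuum that is locally connected at all other points. A continuum cannot fail to be locally connected at only finitely many points \cite[Chapter~I]{Why}, so this one is locally connected, and hence arcwise connected.
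\end{proof}

\subsection{Gluing systems}

Let $a<m<b$. Let $V_1$ and $V_2$ be systems on subsets of $[a,m]$ and $[m,b]$ that contain the endpoints, and let $w$ be a rule. Their \df{gluing} is the set of functions $f$ that restrict to members of $V_1$ and $V_2$ and satisfy $f(m)=w(f(a),f(b))$. For systems on intervals, the gluing depends continuously on $V_1,V_2,w$.

\begin{lemma}\label{lem-glue}
The gluing is a system.
\end{lemma}

\begin{proof}
A member is determined by its values at $a,b$. The difference $d$ of two distinct members is therefore simple on $\{a,m,b\}$, and so it is nonzero and simple on each half. Hence $\sign d$ is monotone. If $d$ had zeros on both sides of $m$, it would vanish at $m$ as well, so $d$ is simple.

We can prescribe two values in the same half, since $w$ is bijective in each variable. Suppose we want values $y_1,y_2$ at $x_1<m<x_2$. Let $u(s)$ be the value at $a$ of the member of $V_1$ through $(x_1,y_1)$ and $(m,s)$. Let $v(s)$ be the value at $b$ of the member of $V_2$ through $(m,s)$ and $(x_2,y_2)$. Each of $u,v$ is constant or a decreasing bijection, so $w(u(s),v(s))=s$ has a solution.
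\end{proof}

\begin{lemma}\label{lem-close}
For $a<m<a+\pi$, restriction is a homeomorphism from $\UP$ to the space of pairs of systems on $[a,m]$ and $[m,a+\pi]$.
\end{lemma}

\begin{proof}
Given a pair, let $Q$ consist of the verticals and all graphs $f$ that restrict to members of the two systems and satisfy $f(a+\pi)=-f(a)$. The signs at $a,m,a+\pi$ show that two of these graphs meet exactly once. Two points in the interiors of different strips are joined by solving $u(s)+v(s)=0$, with $u,v$ as in Lemma~\ref{lem-glue}. Any other two points are joined within one strip or by a vertical. So $Q$ is an arrangement with a member through any two points.

Suppose that a sequence of pairs converges to this pair, and let $Q_k$ be the resulting arrangements. We show that any sequence $\ell_k\in Q_k$ has a subsequence converging to a member of $Q$ in Hausdorff distance. This proves that $Q\in\UP$, by taking a constant sequence of pairs, and that $Q_k\to Q$.

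Pass to a subsequence with a Hausdorff limit. If the limit lies in one vertical, then it equals that vertical by Observation~\ref{obs-sides}. Otherwise it contains points $(x_1,y_1)$ and $(x_2,y_2)$ with $x_1<x_2<x_1+\pi$. Take a graph of $Q$ strictly above both points and one strictly below both. They are uniform limits of graphs of $Q_k$, and these trap $\ell_k$ between its points near $(x_1,y_1)$ and $(x_2,y_2)$. The same holds from $(x_2,y_2)$ to $(x_1+\pi,-y_1)$. So the $\ell_k$ are uniformly bounded graphs. Along a subsequence their values at $a$ and $m$ converge, and then they converge uniformly to a graph of $Q$.

Finally, restriction is continuous because Hausdorff convergence of graphs to a graph is uniform convergence.
\end{proof}

\begin{lemma}\label{lem-rule}
Let $B$ be a compact upright arrangement, and let $a<m<b<a+\pi$. Then there is a rule $w$ such that $f(m)=w(f(a),f(b))$ for every graph $f\in B$.
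\end{lemma}

\begin{proof}
Order $\R^3$ coordinatewise, and let $E$ be the set of points $(f(a),-f(m),f(b))$ for graphs $f\in B$. Since differences are simple, no two distinct points of $E$ are comparable.

For each $c\in\R^3$, the set $\{e\in E:e\ge c\}$ is compact. To see this, it suffices to show that the corresponding graphs cannot converge to a vertical. If they did, a subsequence would tend to $+\infty$ on some interval $(x_0,x_0+\pi)$ and to $-\infty$ on $(x_0-\pi,x_0)$. The bounds at $a$ and $b$ would put both in $[x_0,x_0+\pi]$ modulo $2\pi$. Since $b-a<\pi$, the point $m$ would be in the interior, contrary to the bound at $m$. Likewise $\{e\in E:e\le c\}$ is compact. Hence the sets
\[ O_+=\{c:\text{no } e\in E \text{ has } e\ge c\},\qquad O_-=\{c:\text{no } e\in E \text{ has } e\le c\} \]
are open. Let $\gamma$ be Gaussian measure on $\R^3$, and let
\[ G(z)=\gamma\{c\in O_+:c\le z\}-\gamma\{c\in O_-:c\ge z\}. \]
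Then $G$ is continuous, weakly increasing, and zero on $E$. If $z\le z'$ are distinct, then $z'\in O_+$ or $z\in O_-$, and in either case $G(z)<G(z')$ by openness.

When one coordinate of $z$ tends to $+\infty$ with the others fixed, $z$ enters $O_+$ and the second term tends to $0$, so $G$ becomes positive. In the opposite direction $G$ becomes negative. Thus $G$ has exactly one zero on each line parallel to an axis, and $G(u,-w(u,v),v)=0$ defines the desired rule.
\end{proof}

The \df{dyadic intervals} of level $1$ are $[0,\pi/2]$ and $[\pi/2,\pi]$, and those of level $k+1$ are the halves of those of level $k$. An upright plane $Q$ has a rule $w^Q_I$ for each dyadic interval $I$, which gives the value of a graph at the midpoint of $I$ from its values at the ends.

\begin{lemma}\label{lem-blend}
There is a continuous map $\blend:\UP\times\UP\times[0,1]\to\UP$ such that
\[ \blend(Q_0,Q_1,0)=Q_0,\qquad \blend(Q_0,Q_1,1)=Q_1,\qquad \blend(Q_0,Q_1,s)\supseteq Q_0\cap Q_1. \]
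\end{lemma}

\begin{proof}
We use $[1,\infty]$ in place of $[0,1]$. For $s\in[k,k+1]$, start with the restrictions of $Q_0$ to the intervals of level $k+1$. Glue these using the rules
\[ (k+1-s)\,w_I^{Q_0}+(s-k)\,w_I^{Q_1} \]
on the intervals $I$ of level $k$, and the rules $w_I^{Q_1}$ on the intervals of level less than $k$. By Lemmas~\ref{lem-glue} and~\ref{lem-close}, this gives a plane that depends continuously on the data. The definitions agree at integer $s$, and $s=1$ gives $Q_0$. A graph of $Q_0\cap Q_1$ obeys all the rules used, so it belongs to the result. For $s=\infty$ we take $Q_1$.

It remains to check continuity at $s=\infty$. Let $Q_{i,n}\to Q_i$ and $s_n\to\infty$. Let $g_n$ and $f_n$ be graphs of the blended plane and of $Q_{1,n}$ that have the same convergent values at $0$ and $\pi/2$. Then $f_n$ converges uniformly to some $f\in Q_1$, and $g_n=f_n$ at the ends of the intervals of level $\lfloor s_n\rfloor$. Let $x_n\to x$, and let $I_n\ni x_n$ be an interval of this level.

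Given $\eps>0$, choose graphs $h^\pm\in Q_0$ with $h^\pm(x)=f(x)\pm\eps$, and graphs $h_n^\pm\in Q_{0,n}$ converging to them. For large $n$, $f_n$ lies between $h_n^-$ and $h_n^+$ on $I_n$, and hence so does the graph of $Q_{0,n}$ with the same end values on $I_n$. The value of $g_n$ at the midpoint of $I_n$ is a convex combination of the values of these two graphs. On each half of $I_n$, $g_n$ is a graph of $Q_{0,n}$, so it too lies between $h^-_n$ and $h_n^+$. Thus $g_n(x_n)\to f(x)$, so $g_n\to f$ uniformly, and Lemma~\ref{lem-close} applies.
\end{proof}

\subsection{Topology of extension spaces}

Let $A$ be an arrangement of $n\ge1$ pseudolines. By Theorem~\ref{thm-gpwz} and Lemma~\ref{lem-coord}, applied at a point on no member, we may assume that $A$ consists of graphs $f_1,\dots,f_n$. Let $o=[0:0:1]$, and let $Z\subset\R^2$ be the union of the graphs. A \df{vertex} is a point where two graphs meet.

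A \df{clock} is a continuous function $\tau:Z\to\R$ that increases strictly along each graph and satisfies $\tau(x+\pi,-y)=\tau(x,y)+\pi$. Clocks form a convex set $T$, which is separable in the sup metric.

\begin{claim}\label{claim-k}
There is a homeomorphism $\kappa_\tau$ of $\RP$ fixing $o$, depending continuously on $\tau\in T$, whose first coordinate on $Z$ is $\tau$.
\end{claim}

\begin{proof}
Let $\lambda_1(x)\le\dots\le\lambda_n(x)$ be the values $f_i(x)$ in increasing order, and let $\tau_i(x)=\tau(x,\lambda_i(x))$. Define $\lambda_\theta$ and $\tau_\theta$ for $\theta\in[1,n]$ by linear interpolation. Outside this range, let $\lambda_\theta$ have slope $1$ in $\theta$ and let $\tau_\theta$ be constant in $\theta$. Each $\tau_\theta$ is an increasing homeomorphism of $\R$. Define new functions by
\[ \lambda^\tau_{i+1}-\lambda^\tau_i=(\lambda_{i+1}-\lambda_i)\circ\tau_{i+1/2}^{-1},\qquad \lambda_1^\tau=-\lambda_n^\tau, \]
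extend them to real $\theta$ in the same way as $\lambda_\theta$, and let
\[ \kappa_\tau\bigl(x,\lambda_\theta(x)\bigr)=\bigl(\tau_\theta(x),\,\lambda_\theta^\tau(\tau_\theta(x))\bigr). \]
The map $(x,\theta)\mapsto(x,\lambda_\theta(x))$ is a proper surjection that only collapses the segments $\{x\}\times[i,i+1]$ where $\lambda_i(x)=\lambda_{i+1}(x)$. The homeomorphism $(x,\theta)\mapsto(\tau_\theta(x),\theta)$ carries these exactly to the segments collapsed for $\lambda^\tau$. So $\kappa_\tau$ is a homeomorphism of $\R^2$ that is continuous in $\tau$. It commutes with $(x,y)\mapsto(x+\pi,-y)$ and changes $y$ by a bounded amount, so it passes to $\RP$.
\end{proof}

The arrangement $A_\tau=\kappa_\tau(A)$ consists of graphs, and a vertex $v$ of $A$ becomes a vertex of $A_\tau$ with first coordinate $\tau(v)$.

\begin{claim}\label{claim-section}
There is a continuous map $Q:T\to\UP$ with $A_\tau\subset Q(\tau)$.
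\end{claim}

\begin{proof}
We first define $Q$ near a given clock $\tau_0$. Choose $x_0<\dots<x_r=x_0+\pi$, with $r\ge2$, so that no $x_j$ is among the numbers $\tau_0(v)$ and each interval $[x_{j-1},x_j]$ contains at most one of these numbers. For $\tau$ near $\tau_0$, the same vertices lie over each interval. There the graphs of $A_\tau$ fall into disjoint bundles, stacked one above another. Each bundle is either a single graph or the set of all graphs through one vertex $v$.

Model the $i$-th bundle by the line $y=i$ in the first case. In the second case, use straight lines through $(\tau(v),i)$ with small fixed slopes in the appropriate order. Carry the model to $A_\tau$ by the homeomorphism of the strip that preserves $x$, is affine in $y$ between consecutive lines, and has slope $1$ beyond the outermost lines. The image of the affine functions is a system on $[x_{j-1},x_j]$ that contains the graphs of $A_\tau$ and is continuous in $\tau$.

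For $1\le j\le r-2$, Lemma~\ref{lem-rule} gives a rule on $\{x_0,x_j,x_{j+1}\}$ that is obeyed by $A_{\tau_0}$. At each of these three points, the graphs of $A_\tau$ have the same strict order as those of $A_{\tau_0}$. So we can conjugate this rule by three piecewise linear homeomorphisms of $\R$, continuously in $\tau$, to get a rule obeyed by $A_\tau$. Glue the first $r-1$ systems with these rules, and apply Lemma~\ref{lem-close} to the result and the last system.

Now take a countable locally finite open cover of $T$ by sets $U_i$ that carry such maps $Q_i$. Take continuous $\rho_i:T\to[0,1]$, supported in $U_i$, with $\max_i\rho_i=1$ everywhere. Let $R_0$ be any constant map to $\UP$. Let $R_i=\blend(R_{i-1},Q_i,\rho_i)$ on $U_i$, and $R_i=R_{i-1}$ elsewhere. The sequence $R_i$ is locally eventually constant, and we let $Q$ be its limit. If $\rho_i(\tau)=1$, then $R_i(\tau)$ contains $A_\tau$, and so do all later terms by Lemma~\ref{lem-blend}.
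\end{proof}

\begin{claim}\label{claim-g}
There are a clock $\tau_P$ and a homeomorphism $g_P$ of $\RP$, depending continuously on $P\in\TP(A)$, such that $g_P$ fixes each member of $A$ pointwise, $g_P$ maps each face of $A$ to itself, and $\kappa_{\tau_P}g_P^{-1}(P)$ is upright.
\end{claim}

\begin{proof}
The lines of $P$ through $o$ lift to disjoint curves that cover $\R^2$, each crossing each graph once. For $z\in Z$, let $\tau_P(z)$ be the first coordinate of the point where the curve through $z$ crosses $f_1$. This is continuous in $P$ and $z$, has the required periodicity, and is injective along each graph. So it is a clock.

For $c\in\R$, the curve on which $\tau_P=c$ and the curve $\kappa_{\tau_P}^{-1}(\{c\}\times\R)$ both meet $\lambda_1,\dots,\lambda_n$ in this order, and at the same points. These points cut each curve into arcs, the first and last of which end at $o$. Let $g_P$ map each arc of the second curve to the corresponding arc of the first by their standard parameterizations. This is a bijection of $\RP$ that fixes $Z$, preserves faces, and makes $\kappa_{\tau_P}g_P^{-1}(P)$ upright.

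By Observation~\ref{obs-compact}, the arcs vary continuously with $P$ and $c$, and they shrink to a point where $\lambda_i$ and $\lambda_{i+1}$ meet. By Theorem~\ref{thm-param}, $g_P(z)$ is continuous in $(P,z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-contract}]
Suppose first that $A$ is non-empty, and let $h_P=\kappa_{\tau_P}g_P^{-1}$. We deform $P\in\TP(A)$ in three stages.

Both $h_P(P)$ and $Q(\tau_P)$ contain $A_{\tau_P}=h_P(A)$, so
\[ h_P^{-1}\blend\bigl(h_P(P),Q(\tau_P),s\bigr) \]
deforms $P$ within $\TP(A)$ to $g_P\kappa_{\tau_P}^{-1}Q(\tau_P)$. Next, each closed face of $A$ lifts to a closed disk in $\sph$, on whose boundary $g_P$ is the identity. The Alexander trick in each face deforms $g_P$ to the identity, continuously in $P$, while fixing $A$. This brings us to $\kappa_{\tau_P}^{-1}Q(\tau_P)$. Finally, move $\tau_P$ linearly to a fixed clock. This contracts $\TP(A)$.

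Now suppose that $A$ is empty. Fix distinct points of $\RP$ with lifts $p,q$. The line of $P$ through them lifts to a Jordan curve through $p,q,-p,-q$, which we direct in this order. The standard parameterizations of its first two arcs, and their antipodes, give an odd homeomorphism $b_P$ from the unit circle to this curve. Let $c_P$ be the map of Theorem~\ref{thm-rado} that agrees with $b_P$ at $1,i,-1$. As in \cite{Dob1}, compose $c_P$ with the radial extension of $c_P^{-1}b_P$ to extend $b_P$ over the disk.

Identifying antipodal boundary points, we get a homeomorphism $j_P$ of $\RP$ that is continuous in $P$ and sends a fixed straight line $\ell$ to a line of $P$. Let $P_0$ be the plane of straight lines. Since $j_P^{-1}(P)$ lies in the contractible space $\TP(\{\ell\})$, the identity map of $\TP$ is homotopic to $P\mapsto j_P(P_0)$. By Theorem~\ref{thm-homeo} we may deform $j_P$ into $\mathrm{SO}_3$, which fixes $P_0$.
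\end{proof}

\subsection{Adding a pencil}

The next lemma is the main step toward Theorem~\ref{thm-extend}.

\begin{lemma}\label{lem-pencil}
Let $A$ be a compact arrangement, and let $o$ be a point that lies on a member $\ell_0$ and misses a member $\ell_1$. Then $A$ is contained in a compact arrangement that has a full pencil at $o$.
\end{lemma}

Let $\D\subset\sph$ be a closed disk bounded by the lift of $\ell_0$. The lifts $N,S$ of $o$ are its \df{poles}. They cut the boundary into a left arc $\partial_0$ and a right arc $\partial_1$. Let $\D'=\D\setminus\{N,S\}$.

Each member of $A$ other than $\ell_0$ lifts to an arc in $\D$ with antipodal endpoints. The arcs from $S$ to $N$, including $\partial_0$ and $\partial_1$, are \df{meridians}, and they are ordered from left to right. The remaining arcs are \df{transversals}. We direct these from $\partial_0$ to $\partial_1$, and a point is \df{above} a transversal when it is on the same side as $N$. We also write $\ell_1$ for its transversal.

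Every sequence of these arcs has a subsequence that converges in Fr\'echet distance to a transversal, a meridian, or an arc of $\partial\D$ with antipodal endpoints. In particular, the union $Z$ of the arcs in $\D'$ is closed in $\D'$. We first find good coordinates on $Z$, and then extend them across its complement.

\subsubsection{The horizontal coordinate}

A \df{step} is a subarc of a transversal, traversed in its direction, or a subarc of a meridian that avoids the poles, traversed either way. For $p,q\in\D'$, write $p\preceq q$ when $p=q$ or a finite chain of steps leads from $p$ to $q$.

\begin{claim}\label{claim-chain}\
\begin{enumerate}
\item If $p$ strictly precedes $q$ on a transversal, then $q\not\preceq p$.
\item Let $p$ and $q$ each lie on a transversal. Suppose that some transversal $e$ has $p$ weakly below it and $q$ weakly above it, and that some transversal $e'$ has the reverse. Then at most three steps along transversals lead from one of $p,q$ to the other.
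\item If $p\preceq q$, then at most five steps lead from $p$ to $q$.
\end{enumerate}
\end{claim}

\begin{proof}
Each assertion involves finitely many members of $A$, among which we include $\ell_0$ and $\ell_1$. By Theorem~\ref{thm-gpwz} and Lemma~\ref{lem-coord}, we may identify $\D'$ with $[0,\pi]\times\R$ so that these meridians are vertical and these transversals are graphs. No step decreases $x$, which gives part 1.

For part 2, let $p=(x_p,y_p)$ and $q=(x_q,y_q)$ with $x_p\le x_q$, and let $f\ni p$ and $g\ni q$ be transversals. If $f$ and $g$ meet over $[x_p,x_q]$, then two steps suffice. If $f<g$ there, then $e$ meets $f$ and afterwards $g$ over this interval, and three steps suffice. If $f>g$, use $e'$.

For part 3, suppose first that the chain uses a meridian $\mu$. We can reach $\mu$ from $p$ along a transversal, or along a meridian and then $\ell_1$. Likewise we can reach $q$ from $\mu$ in two steps, and one step along $\mu$ joins the two parts.

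Suppose instead that the chain uses only transversals. We show by induction that for each point $(x,y)$ on the chain, some transversal $e$ of the chain has $e(x_p)\le y_p$ and $e(x)\ge y$. Say this holds at $(x,y)$, and the next step follows $f$ to $x'>x$. If $e(x')\ge f(x')$, keep $e$. Otherwise $e-f$ is nonnegative at $x$ and negative at $x'$, so it is nonnegative at $x_p$, and we may replace $e$ by $f$. Symmetrically we find $e'$, and part 2 applies.
\end{proof}

\begin{claim}
The relation $\preceq$ is closed in $\D'\times\D'$.
\end{claim}

\begin{proof}
Let $p_k\preceq q_k$ converge to distinct points $p,q\in\D'$. Take chains of five steps, and pass to a subsequence in which the steps and the arcs carrying them converge. We get a path from $p$ to $q$ in $\D$. Each limit of steps that avoids the poles is a step, so we are done unless the path meets a pole.

In that case, the path first arrives at a pole along a meridian $\mu$, and it last departs from a pole along a meridian $\mu'$. There are chains from $p$ to $\mu$ and from $\mu'$ to $q$. If $\mu$ is weakly to the left of $\mu'$, we join these using $\ell_1$. Suppose for contradiction that $\mu'$ is strictly to the left of $\mu$.

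Let $f_k$ be the arc carrying the step whose limit first arrives at a pole. Then $f_k\to\mu$. This needs an argument only if $\mu=\partial_1$ and the $f_k$ are transversals. Their limit then runs along $\partial\D$ from a point of $\partial_0$ to its antipode, and such an arc can arrive at a pole along $\partial_1$ only if it equals $\partial_1$.

Choose $z_k$ on this step converging to the pole, and let $r_k=f_k\cap\ell_1$. Then $r_k\to\mu\cap\ell_1$, and $r_k\preceq z_k$ for large $k$. Symmetrically, there is a later point $z'_k$ of the chain with $z_k'\preceq r'_k$, where $r'_k\in\ell_1$ converges to $\mu'\cap\ell_1$. So $r_k\preceq r_k'$, although $r_k'$ strictly precedes $r_k$ on $\ell_1$. This contradicts Claim~\ref{claim-chain}.
\end{proof}

By Theorem~\ref{thm-levin}, there is a continuous $t:\D'\to\R$ that is constant on each meridian and strictly increasing along each transversal. Every transversal meets every meridian $\mu$. Hence $t<t(\mu)$ on the part of $Z$ to the left of $\mu$, and $t>t(\mu)$ on the part to the right.

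\subsubsection{The vertical coordinate}

A \df{gap} is the open region between two consecutive meridians. Fix a gap $\Omega$ with left and right sides $\mu_0,\mu_1$. By changing $t$ off $Z$, we may assume that $t(\mu_0)<t<t(\mu_1)$ on $\Omega$.

Call a meridian \df{isolated} when it comes from an isolated point of $A$ other than $\ell_0$. Fix numbers
\[ t(\mu_0)\le\alpha<\beta<t(\mu_1), \]
where we allow $\alpha=t(\mu_0)$ only if $\mu_0$ is isolated. Let $Y$ be the compact set consisting of the poles and the points of $Z$ with $\alpha\le t\le\beta$.

For $p,q\in Y$, write $p\sqsubseteq q$ in each of the following cases:
\begin{itemize}
\item $p=S$ or $q=N$;
\item $p,q\in\mu_0$, and $p$ comes weakly before $q$ on the way from $S$ to $N$;
\item $t(p)=t(q)$, and some transversal has $p$ weakly below it and $q$ weakly above it.
\end{itemize}
Any two points with the same value of $t$ are comparable, since they lie on $\mu_0$ or we can use a transversal through one of them. The relation is antisymmetric by part 2 of Claim~\ref{claim-chain}. Consequently, if $p$ lies on a transversal $e$ and $t(q)=t(p)$, then
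\begin{equation}\label{eq-above}
p\sqsubseteq q\quad\text{if and only if}\quad q\text{ is weakly above }e.
\end{equation}
Taking a transversal through the middle one of three points now gives transitivity. So $\sqsubseteq$ is a partial order that is total on each level of $t$.

\begin{claim}\label{claim-limit}
Let $e_k$ be transversals, let $p_k\in e_k\cap Y$, and let $w_k\in\D'$ be weakly above $e_k$. Assume that $w_k$ is weakly above $\ell_1$ whenever $p_k$ is above $\ell_1$. If $p_k\to p$, $w_k\to w\in Y$, and $t(w_k)-t(p_k)\to0$, then $p\sqsubseteq w$. The mirror statement, with above and below exchanged, also holds.
\end{claim}

\begin{proof}
We may assume that the pseudolines of the $e_k$ converge. If the limit misses $o$, then $e_k$ converges to a transversal that contains $p$ and has $w$ weakly above it, so $p\sqsubseteq w$.

Otherwise the limit is a member through $o$ that is not an isolated point of $A$, so $Y\setminus\{N,S\}$ lies strictly on one side of its lift. By Observation~\ref{obs-sides}, we may assume that one of two cases holds: every point of $Y\setminus\{N,S\}$ has a neighborhood that is eventually above $e_k$, or every such point has a neighborhood that is eventually below $e_k$. In both cases, $e_k\cap Y$ can accumulate only at the poles.

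In the first case, $\ell_1\cap Y$ is eventually above $e_k$. By \eqref{eq-above}, $e_k\cap Y$ is then below $\ell_1$, so it converges to $S$, and $p=S$. In the second case, $e_k\cap Y$ is above $\ell_1$ and converges to $N$. Here $w$ must be a pole, and it is weakly above $\ell_1$, so $w=N$.
\end{proof}

It follows that $\sqsubseteq$ is closed. Indeed, consider a convergent sequence of pairs $p_k\sqsubseteq q_k$. If the pairs involve a pole or lie on $\mu_0$, the conclusion is immediate. Otherwise apply Claim~\ref{claim-limit} to transversals through the $p_k$, with $w_k=q_k$.

By Theorem~\ref{thm-levin}, there is a continuous $y:Y\to[-1,1]$ that is strictly increasing for $\sqsubseteq$, with $y(S)=-1$ and $y(N)=1$. Let $\Lambda$ be the rectangle $[\alpha,\beta]\times[-1,1]$ with its top and bottom edges each collapsed to a point. Then $(t,y)$ is a homeomorphism from $Y$ onto a compact set $Y'\subset\Lambda$. Let $\psi:Y'\to Y$ be its inverse.

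Each transversal becomes the graph of a function on $[\alpha,\beta]$, and by \eqref{eq-above} the differences of these functions are simple. Together with the constants $\pm1$, they form a compact set in the sup metric. Indeed, convergence to a transversal gives uniform convergence of the functions. In the remaining cases, the proof of Claim~\ref{claim-limit} gives a subsequence that converges uniformly to $1$ or $-1$.

\subsubsection{Fans}

A \df{fan} in $\Omega$ is an embedding of $\Lambda$ in $\overline\Omega$ that sends each vertical segment to an arc from $S$ to $N$ meeting every transversal exactly once. The interiors of these arcs must lie in $\Omega$, except that the first arc may be $\mu_0$. The arcs of a fan project to a compact set of pseudolines through $o$ that is compatible with $A$.

\begin{claim}\label{claim-fan}
For every neighborhood $U$ of $\mu_1$, there is a fan such that the part of $\Omega$ to its right lies in $U$. If $\mu_0$ is isolated, then the fan can be chosen to have $\mu_0$ as its first arc.
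\end{claim}

\begin{proof}
We extend $\psi$ to a fan. For $z\in\Lambda\setminus Y'$, let $l$ be the maximum of our functions that pass below $z$, and let $u$ be the minimum of those that pass above it, including the constants $\pm1$. By compactness, these extrema are attained and are continuous. We call the region strictly between $l$ and $u$, where $l<u$, a \df{face}. Since differences are simple, a face lies over an interval, so its closure is a disk. Distinct faces are disjoint. List them as $F_1,F_2,\dots$; by equicontinuity, their heights tend to $0$ if there are infinitely many. At most two faces have $l=-1$ or $u=1$.

Let $C_k$ be the set of points of $\Omega\setminus Z$ that lie above exactly the same transversals as $F_k$ does. These sets are disjoint, and each is a union of components of $\Omega\setminus Z$. Fix numbers $\eta_k>0$ that are less than $1/(4k)$, $(\beta-\alpha)/2$, and $t(\mu_1)-\beta$.

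\emph{The ends of $\Lambda$.} Suppose that $\alpha>t(\mu_0)$. By Lemma~\ref{lem-arc}, there is a continuum $K\subset\overline\Omega$ through both poles that lies in $\{t=\alpha\}\cup\{N,S\}$. Suppose $F_k$ meets the left end of $\Lambda$ in a segment, and let $p\sqsubseteq q$ be the images of its endpoints. Let $e\ni p$ and $e'\ni q$ be transversals, omitting one if its point is a pole.

Now $K$ meets $e$ only at $p$ and meets $e'$ only at $q$. So the part of $K$ weakly above $e$ and weakly below $e'$ is a continuum through $p$ and $q$. By \eqref{eq-above}, it contains no other point of $Z$. By Lemma~\ref{lem-arc}, some arc from $p$ to $q$ has its interior in $\Omega\setminus Z$, with $|t-\alpha|<\eta_k$ there. Every transversal below $F_k$ has $q$ strictly above it, and every transversal above $F_k$ has $p$ strictly below it. Hence the interior of the arc lies in $C_k$. Let $\psi$ map the segment onto this arc. Do the same at the right end of $\Lambda$.

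\emph{The faces.} Now $\psi$ maps the boundary of the disk $\overline{F_k}$ to a Jordan curve, which bounds a closed disk $\Delta_k\subset\overline\Omega$. This curve lies weakly on the same side of each transversal as $C_k$, so the interior of $\Delta_k$ lies in $C_k$.

Unless $F_k$ is one of the two exceptional faces, cut it into pieces of width at most $1/k$ by finitely many segments $x=s$, where $\alpha+\eta_k<s<\beta-\eta_k$. By Lemma~\ref{lem-arc}, we can join the images of the endpoints of each segment by an arc through the interior of $\Delta_k$ on which $|t-s|$ is as small as we like. Choose these arcs to be disjoint and to have $|t-s|<1/k$. Let $\psi$ map the segments onto these arcs, and extend $\psi$ over each piece by the Schoenflies theorem. This maps $\overline{F_k}$ homeomorphically onto $\Delta_k$. Since the $C_k$ are disjoint from one another and from $Z$, the map $\psi:\Lambda\to\overline\Omega$ is injective. Also, the preimage of each transversal is exactly its graph.

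\emph{Continuity.} The map $\psi$ is continuous on $Y'$ and on each closed face. So it suffices to consider a sequence of pieces, from distinct faces, that converges to a point $z\in Y'$. We show that the images of their boundaries converge to $\psi(z)$. Then so do the disks in $\D$ that these curves bound.

Let $z_k$ be a boundary point of the piece in $F_k$, with first coordinate $x_k$, and suppose $w_k=\psi(z_k)$ converges to $w$. By construction, $t(w_k)-x_k\to0$. A point of $\Omega\setminus Z$ has a neighborhood that meets at most one $C_k$, so $w\in Y$. Let $e_k$ be a transversal that bounds $F_k$ from below at $x_k$, and let $p_k$ be its point with $t=x_k$. Since the heights tend to $0$, we have $p_k\to\psi(z)$. The point $w_k$ is weakly above every transversal below $F_k$, so Claim~\ref{claim-limit} gives $\psi(z)\sqsubseteq w$. The mirror statement gives $w\sqsubseteq\psi(z)$. Thus $w=\psi(z)$, and $\psi$ is a fan.

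Finally, we may assume that $U\cap\overline\Omega$ is a closed disk. The last arc of the fan lies in the compact set consisting of the poles and the points of $\overline\Omega$ with $t\ge2\beta-t(\mu_1)$. These sets decrease to $\mu_1$ as $\beta\to t(\mu_1)$. So for suitable $\beta$, the last arc lies in $U$, and so does the region between it and $\mu_1$.
\end{proof}

\subsubsection{Filling the gaps}

Arcs that approach a meridian could run back and forth along it, which would destroy compactness. We prevent this with auxiliary pseudolines, which are discarded at the end. Below we identify an arc from $S$ to $N$ with its pseudoline.

\begin{claim}\label{claim-thin}
For every meridian $\mu$ and $\eps>0$, there are a finite set $H$ of pseudolines missing $o$, compatible with $A$, and a neighborhood $U$ of $\mu$ with the following property. Every pseudoline through $o$ that lies in $U$ and is compatible with $H$ is within Fr\'echet distance $\eps$ of $\mu$.
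\end{claim}

\begin{proof}
Choose at least three points on $\mu$, other than $o$, that cut it into arcs of diameter less than $\eps$. Take these points one at a time. If no other member of the current arrangement passes through the point, add one by applying Claim~\ref{claim-fan} with this point in place of $o$. Let $H$ contain a member other than $\mu$ through each point. Now apply Observation~\ref{obs-sides} and Lemma~\ref{lem-frechet}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-pencil}]
We first fill one gap $\Omega$, with sides $\mu_0,\mu_1$, given any finite set $H_0$ of pseudolines that miss $o$ and are compatible with $A$. By Claim~\ref{claim-fan}, there is an arc $\nu_0$ through $\Omega$ that is compatible with $A\cup H_0$.

Suppose that $A\cup H_j\cup\{\nu_j\}$ is an arrangement. Apply Claim~\ref{claim-thin} to it, with $\mu=\mu_1$ and $\eps=1/(j+1)$. This gives $H_{j+1}\supseteq H_j$ and a neighborhood $U_{j+1}$, which we take to be within distance $\eps$ of $\mu_1$. The meridian $\nu_j$ is isolated in $A\cup H_{j+1}\cup\{\nu_j\}$. By Claim~\ref{claim-fan}, this arrangement has a fan from $\nu_j$ to an arc $\nu_{j+1}$ such that the region between $\nu_{j+1}$ and $\mu_1$ lies in $U_{j+1}$.

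These fans cover the part of $\Omega$ to the right of $\nu_0$. Their arcs beyond $\nu_{j+1}$ lie in $U_{j+1}$ and are compatible with $H_{j+1}$, so they converge to $\mu_1$ in Fr\'echet distance as $j\to\infty$. Do the same to the left of $\nu_0$. With $\mu_0$ and $\mu_1$, we obtain a compact set of pseudolines through $o$ that covers $\Omega$ and is compatible with $A\cup H_0$.

There are countably many gaps $\Omega_1,\Omega_2,\dots$, and we fill each in this way. If there are infinitely many, we choose the sets $H_0$ with care. Every sequence of distinct gaps has a subsequence whose two sides converge. Since the gaps are disjoint, both sides have the same limit $\mu$, and these gaps eventually lie in each neighborhood of $\mu$. So by Claim~\ref{claim-thin}, for each $\eps>0$, all but finitely many gaps have a choice of $H_0$ that keeps the new pseudolines within $\eps$ of $A$. We can therefore choose $H_0$ for $\Omega_n$ so that its new pseudolines are within $\eps_n$ of $A$, where $\eps_n\to0$.

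Pseudolines from different gaps meet only at $o$. So $A$ and the arcs of all the fans form a compact arrangement with a full pencil at $o$.
\end{proof}

\subsection{Completing a compact arrangement}

Let $A$ be a compact upright arrangement, and let $I_0$ be a dyadic interval of level $1$. We construct a system on $I_0$ that contains the graphs of $A$. Fix a dense sequence $(u_j,v_j)$ in $\R^2$.

For each dyadic interval $I=[a,b]\subseteq I_0$, we define a compact upright arrangement $B_I$ and a rule $w_I$ by induction on the level $k$ of $I$. The rules of level less than $k$ determine a system on the endpoints of the intervals of level $k$. Let $\phi_j$ be its member with values $u_j,v_j$ at the ends of $I_0$. Start with $B_J$, where $I$ is a half of $J$, or with $A$ if $I=I_0$. Use Lemma~\ref{lem-pencil} to add full pencils at the points
\[ (a,\phi_j(a))\quad\text{and}\quad(b,\phi_j(b))\qquad\text{for } j\le k, \]
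and call the result $B_I$. By Lemma~\ref{lem-rule}, choose a rule $w_I$ for the midpoint of $I$ that is obeyed by every graph of $B_I$. The arrangements chosen for non-overlapping intervals need not be compatible with each other.

Let $X\subset I_0$ be the set of endpoints of dyadic intervals, and let $V$ be the set of functions on $X$ that obey all the rules $w_I$. By Lemma~\ref{lem-glue}, applied at each level, $V$ is a system on $X$. The map from the values at the ends of $I_0$ to the values at any two points of $X$ is a continuous bijection of $\R^2$, and hence a homeomorphism.

\begin{observation}\label{obs-agree}
A graph $f\in B_I$ belongs to $B_J$ for every dyadic $J\subseteq I$, so it agrees on $X\cap I$ with a member of $V$. Hence, for every $\phi\in V$, the difference $\phi-f$ is zero or simple on $X\cap I$.
\end{observation}

\begin{claim}
Every $\phi\in V$ extends continuously to $I_0$.
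\end{claim}

\begin{proof}
Choose $i,j$ such that $\phi_i<\phi<\phi_j$ at the ends of $I_0$, and hence on $X$. Let $I=[a,b]$ have level at least $i$ and $j$. It suffices to show that $\phi|_{X\cap I}$, which is trapped between graphs of $B_I$ and so is bounded, has oscillation zero at each $x\in I$.

Suppose this fails at some $x>a$. Then there are $y$ and $\delta>0$, and points $x',x''\in X\cap I$ arbitrarily near $x$, with $\phi(x')<y-\delta$ and $\phi(x'')>y+\delta$. Let $f,g\in B_I$ be the graphs joining $(x,y)$ to $(a,\phi_i(a))$ and to $(a,\phi_j(a))$. Take $x',x''$ so near $x$ that $f$ and $g$ are within $\delta$ of $y$ there. If $x'<x''$, then $\phi-f$ has signs $+,-,+$ at $a,x',x''$. If $x''<x'$, then $\phi-g$ has signs $-,+,-$ at $a,x'',x'$. Both contradict Observation~\ref{obs-agree}. For $x=a$, use the pencils at $b$.
\end{proof}

From now on we regard the members of $V$ as continuous functions on $I_0$.

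\begin{claim}
The difference $d=\phi'-\phi$ of two distinct members of $V$ is simple on $I_0$.
\end{claim}

\begin{proof}
We know that $d$ is simple on $X$. So it suffices to show that if $d(x)=0$ with $x\notin X$, then $d$ cannot have the same nonzero sign at both ends of a dyadic interval $J\ni x$.

Suppose that $\phi<\phi'$ at both ends of $J$. By density, some $\phi_j$ lies strictly between them at both ends, and hence on $X\cap J$. Let $I=[a,b]\subseteq J$ contain $x$ and have level at least $j$. The pencil of $B_I$ at $(a,\phi_j(a))$ contains graphs $f,g$ with
\[ \phi(b)<f(b)<g(b)<\phi'(b). \]
By Observation~\ref{obs-agree} and continuity, $\phi(x)\le f(x)<g(x)\le\phi'(x)$. This contradicts $d(x)=0$.
\end{proof}

\begin{claim}\label{claim-system}
The set $V$ is a system on $I_0$.
\end{claim}

\begin{proof}
Fix $x_1<x_2$ in $I_0$. Consider the injective map $\R^2\to\R^2$ that sends the end values of $\phi\in V$ to $(\phi(x_1),\phi(x_2))$. By invariance of domain, it is onto if it is continuous and proper. We will use that a member of $V$ passes through every point of $I_0\times\R$, which holds because of the pencils of $B_{I_0}$.

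Let the end values of members $\phi^{(n)}$ converge to those of $\phi$, so that $\phi^{(n)}\to\phi$ pointwise on $X$. For $x\notin X$, take $f\in V$ with $f(x)=\phi(x)+\eps$. Then $f>\phi$ at nearby points of $X$ on both sides of $x$. For large $n$ we have $f>\phi^{(n)}$ at these two points, and hence at $x$. The lower bound is similar, so the map is continuous.

Raising the end values of a member raises it everywhere. So for each $M$, some member exceeds $M$ at both $x_1$ and $x_2$, and some member is less than $-M$ at both. Every member with $|\phi(x_1)|,|\phi(x_2)|\le M$ lies between these two on $[x_1,x_2]$. Its values at two points of $X\cap(x_1,x_2)$ are then bounded, and so are its end values. Thus the map is proper.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-extend}]
A topological plane is a compact arrangement by Observation~\ref{obs-compact}. Conversely, let $A$ be a compact arrangement. By Theorem~\ref{thm-gpwz}, we may assume that it has at least two members. Choose a point that lies on one member and misses another. By Lemmas~\ref{lem-pencil} and~\ref{lem-coord}, we may enlarge $A$ and apply a homeomorphism so that $A$ is compact and upright.

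Claim~\ref{claim-system} gives systems on $[0,\pi/2]$ and $[\pi/2,\pi]$, and by Observation~\ref{obs-agree} these contain the restrictions of the graphs of $A$. The upright plane that they determine by Lemma~\ref{lem-close} contains $A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
No pseudoline can be added to a topological plane, so the first statement follows from Theorem~\ref{thm-extend} and Observation~\ref{obs-compact}. A Fr\'echet continuous spread is compact, so it extends. Conversely, Hausdorff distance and Fr\'echet distance define the same topology on a compact arrangement, so a spread inside a topological plane is Fr\'echet continuous.
\end{proof}

\begin{question}
Is $\TP(A)$ contractible for every compact arrangement $A$? We have shown this when $A$ is finite. It also holds when $A$ is upright, by Theorem~\ref{thm-extend} and Lemma~\ref{lem-blend}.
\end{question}

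\end{document}
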